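\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{obs}{Observation}[section]

\title{Algebraic connectivity of graphs with $2n-4$ edges:\\ a short proof of Kolokolnikov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolokolnikov conjectured that, for $n\ge4$, the largest algebraic connectivity of a graph with $n$ vertices and $2n-4$ edges is $2$. Three proofs appeared in 2026, each with a long case analysis. We give a short, self-contained proof for all $n\ge4$ that uses only the Rayleigh quotient and elementary counting.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. Let $G$ have $n$ vertices, adjacency matrix $A$ and diagonal matrix of degrees $D$. Its Laplacian is $L=D-A$. The second smallest eigenvalue $a(G)$ of $L$ is the \emph{algebraic connectivity} of $G$, introduced by Fiedler \cite{Fiedler}.

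Write $\alpha(n,m)$ for the largest value of $a(G)$ over graphs with $n$ vertices and $m$ edges. For $n\ge4$, the complete bipartite graph $K_{2,n-2}$ has $2n-4$ edges and Laplacian eigenvalues $0,2,\dots,2,n-2,n$, so $\alpha(n,2n-4)\ge2$. After an exhaustive computer search for $n\le12$, Kolokolnikov \cite{Kolo} predicted that this graph is always optimal.

\begin{conj}\label{conj}
For every $n\ge4$, $\alpha(n,2n-4)=2$.
\end{conj}

Three groups proved the conjecture in 2026. Zhu, Li, Ren and Liu \cite{ZLRL} use the Moore bound for irregular graphs when $n\ge48$ and separate arguments for two ranges of smaller $n$; they also provide a Lean formalization. Chi, Wang and Zheng \cite{CWZ} first exclude $n<32$, then decompose a spanning forest and distinguish cases by the number of vertices of degree $3$. Cioab\u{a}, Jayarajan, Kannan and Roy \cite{CJKR} treat $n\ge12$ in five cases, using several trial vectors, a bound for three-part partitions, and a Schur complement that leads to a quadratic inequality in three variables.

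The purpose of this note is to give a simpler proof of the full statement.

\begin{theorem}\label{main}
Every graph $G$ with $n\ge4$ vertices and $2n-4$ edges satisfies $a(G)\le2$. Hence Conjecture~\ref{conj} holds.
\end{theorem}

Most of the work in all three earlier proofs goes into the case where the vertices of degree $3$ are pairwise non-adjacent. We settle that case for all $n$ at once, without subcases. Two of our ingredients come from those proofs, and we prove both in full. Lemma~\ref{support} extends \cite[Claim~1]{CWZ} from vertex sets to arbitrary vectors, and Lemma~\ref{pairs} appears in the proof of \cite[Theorem~5.3]{CJKR}. The simplification has two sources. We sum Lemma~\ref{pairs} only over the pairs containing one well-chosen vertex, and we apply Lemma~\ref{support} to a vector that is not constant on its support.

Section~\ref{tools} proves two lemmas, and Section~\ref{outline} explains the plan. Section~\ref{observations} records what a counterexample must satisfy, Section~\ref{proof} shows that none exists, and Section~\ref{remarks} comments on the scope of the result.

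\section{Notation and tools}\label{tools}

Let $d(v)$ be the degree of a vertex $v$. For $X\subseteq V(G)$, let $N_X(v)$ be the set of neighbors of $v$ in $X$, and put $d_X(v)=|N_X(v)|$. We write $e(X)$ for the number of edges inside $X$, $\partial X$ for the set of edges with exactly one end in $X$, $G[X]$ for the induced subgraph, and $\mathbf 1_X$ for the indicator vector. The support of a vector is the set of vertices at which it is non-zero.

Put $M=L-2I$ and
\[
q(x)=x^{\top}Mx=\sum_{v\in V(G)}(d(v)-2)x_v^2-2\sum_{uv\in E(G)}x_ux_v .
\]
In particular, $q(\mathbf 1_X)=|\partial X|-2|X|$. Recall that $a(G)$ is the minimum of $z^{\top}Lz/z^{\top}z$ over non-zero vectors $z$ whose entries sum to zero. Thus, if $a(G)>2$, then $q(z)>0$ for every such $z$.

Our first lemma is the classical reverse Cauchy--Schwarz inequality. For a version with indicator vectors of disjoint sets, see \cite[Lemma~3.2]{LHGL}.

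\begin{lemma}\label{reverse}
Suppose that $a(G)>2$. If $x$ and $y$ are linearly independent, $q(x)\le0$ and $q(y)\le0$, then $(x^{\top}My)^2>q(x)q(y)$. In particular, $x^{\top}My\ne0$.
\end{lemma}

\begin{proof}
The plane spanned by $x$ and $y$ contains a non-zero vector $z$ whose entries sum to zero, and $q(z)>0$. So the matrix
\[
\begin{pmatrix} q(x)&x^{\top}My\\ x^{\top}My&q(y)\end{pmatrix}
\]
has a positive eigenvalue. Its trace is at most $0$, so its determinant is negative.
\end{proof}

\begin{lemma}\label{support}
Suppose that $G$ has $n$ vertices and $2n-4$ edges, and that $a(G)>2$. Let $x\ne0$ satisfy $q(x)\le0$. Let $X$ be the support of $x$, and let $Q$ be the set of vertices outside $X$ with a neighbor in $X$. Then
\begin{align}
n&\le 3|X|+3|Q|-e(X)-|\partial X|-e(Q)-4\label{fine}\\
 &\le 3|X|+2|\partial X|-e(X)-4.\label{coarse}
\end{align}
\end{lemma}

\begin{proof}
Let $C$ be the vertex set of a component of $G-(X\cup Q)$. Then $x^{\top}M\mathbf 1_C=0$, so Lemma~\ref{reverse} gives $q(\mathbf 1_C)>0$, that is, $|\partial C|\ge2|C|+1$. As $e(C)\ge|C|-1$, at least $3|C|$ edges meet $C$. No edge meets two such components, or both a component and $X$. Therefore
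\[
2n-4\ge e(X)+|\partial X|+e(Q)+3\bigl(n-|X|-|Q|\bigr).
\]
This is \eqref{fine}, and \eqref{coarse} follows because $|Q|\le|\partial X|$.
\end{proof}

\section{Outline of the proof}\label{outline}

From here to the end of Section~\ref{proof}, we assume that $G$ is a counterexample to Theorem~\ref{main}. Thus $G$ has $n\ge4$ vertices and $2n-4$ edges, and $a(G)>2$. Let $T$ be the set of vertices of degree $3$, let $T^c$ be its complement, and put $t=|T|$.

Lemma~\ref{support} shows that an edge inside $T$ forces $n\le9$, and that a vertex of $T$ with two neighbors of degree $4$ forces $n\le17$. In the first situation we finish by counting $4$-cycles. If $T$ is independent, a single count produces a vertex of $T$ with two neighbors of degree $4$, and also gives $n\ge18$.

\section{Observations}\label{observations}

\begin{obs}\label{small}
\leavevmode
\begin{enumerate}
\item[(i)] Every vertex has degree at least $3$.
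\item[(ii)] If two vertices of $T$ are adjacent, then $n\le9$.
\item[(iii)] If a vertex of $T$ has two neighbors of degree $4$, then $n\le17$.
\end{enumerate}
\end{obs}

\begin{proof}
We apply \eqref{coarse} to three vectors.

(i) If $d(v)\le2$, then $x=\mathbf 1_{\{v\}}$ has $q(x)\le0$. This gives $n\le3+4-0-4=3$, a contradiction.

(ii) The indicator vector $x$ of the two vertices has $q(x)=1+1-2=0$. Here $e(X)=1$ and $|\partial X|=4$, so $n\le6+8-1-4=9$.

(iii) Let $x$ equal $2$ at the vertex of $T$, $1$ at the two neighbors, and $0$ elsewhere. Then $q(x)\le4+2+2-2(2+2)=0$. Here $e(X)\ge2$ and $|\partial X|=11-2e(X)\le7$, so $n\le9+14-2-4=17$.
\end{proof}

The vector in (iii) is implicit in \cite{CJKR}, where it corresponds to a singular $2\times2$ block of the Schur complement. The next identity is used in all three earlier proofs.

\begin{obs}\label{excess}
We have $\sum_{v\in T^c}(d(v)-4)=t-8$. In particular, $t\ge8$.
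\end{obs}

\begin{proof}
The sum of $d(v)-4$ over all vertices is $2(2n-4)-4n=-8$, and $T$ contributes $-t$. The remaining terms are non-negative by Observation~\ref{small}(i).
\end{proof}

\section{Proof of Conjecture~\ref{conj}}\label{proof}

\subsection{The set $T$ contains an edge}

Observations~\ref{small}(ii) and~\ref{excess} give $8\le t\le n\le9$. So this case is already impossible for $n\ge10$, and only $n=8$ and $n=9$ remain.

For any edge of $G[T]$, inequality \eqref{fine} applied to the indicator vector of its ends reads $n\le3|Q|-e(Q)-3$. Since $|Q|\le4$, we get $|Q|=4$ and $e(Q)\le9-n$. Hence every edge of $G[T]$ lies in no triangle and in at most $9-n$ cycles of length $4$. At most one vertex lies outside $T$, so every cycle has an edge in $G[T]$. Thus $G$ has no triangle, and if $n=9$ it has no $4$-cycle.

Fix $z\in T$. At least six paths of length two start at $z$, and they end among the $n-4$ vertices that are neither equal nor adjacent to $z$. Each pair of these paths with a common end forms a different $4$-cycle, so at least $10-n$ such cycles pass through $z$. This excludes $n=9$. If $n=8$, then $G=G[T]$, and two $4$-cycles through $z$ must share one of the three edges at $z$. This is again a contradiction.

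\subsection{The set $T$ is independent}

For $v\in T^c$, put $b(v)=d_{T^c}(v)$, so that $d(v)=d_T(v)+b(v)$. For distinct $u,v\in T^c$, put
\[
w_{uv}=A_{uv}+|N_T(u)\cap N_T(v)|.
\]
Each vertex of $N_T(u)$ has exactly two neighbors in $T^c\setminus\{u\}$, so
\begin{equation}\label{row}
\sum_{v\in T^c\setminus\{u\}}w_{uv}=b(u)+2d_T(u).
\end{equation}

\begin{lemma}\label{pairs}
If $u,v\in T^c$ are distinct and $b(u)\le b(v)$, then $w_{uv}\ge3-b(v)$.
\end{lemma}

\begin{proof}
We may assume that $b(v)\le2$. Let $x$ and $y$ be the indicator vectors of $\{u\}\cup N_T(u)$ and $\{v\}\cup N_T(v)$; they are linearly independent. The first set has $1+d_T(u)$ vertices and $b(u)+2d_T(u)$ boundary edges, so $q(x)=b(u)-2\le0$. Likewise $q(y)=b(v)-2\le0$.

Let $c=|N_T(u)\cap N_T(v)|$. The principal submatrix of $M$ on $T$ is the identity, so $x^{\top}My=-A_{uv}-c-c+c=-w_{uv}$. By Lemma~\ref{reverse},
\[
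w_{uv}^2>(2-b(u))(2-b(v))\ge(2-b(v))^2 .
\]
As $w_{uv}$ is a non-negative integer, it is at least $3-b(v)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
For $v\in T^c$, define
\[
g(v)=d_T(v)-2(d(v)-4)=8-d_T(v)-2b(v).
\]
There are $3t$ edges between $T$ and $T^c$, so Observation~\ref{excess} gives
\[
\sum_{v\in T^c}g(v)=3t-2(t-8)=t+16 .
\]
Hence $P=\{v\in T^c: g(v)>0\}$ is non-empty. Since degrees in $T^c$ are at least $4$, the two expressions for $g$ show that $1\le d_T(v)\le7$ for every $v\in P$.

Choose $u\in P$ with $b(u)$ as small as possible, and let $W$ be the set of vertices of degree $4$ in $P\setminus\{u\}$. For $v\in P\setminus\{u\}$, Lemma~\ref{pairs} gives
\[
g(v)=(3-b(v))+(5-d(v))\le
\begin{cases}
w_{uv}+1,& v\in W,\\
w_{uv},& v\notin W.
\end{cases}
\]
Summing and using \eqref{row}, we obtain
\begin{align*}
t+16\le\sum_{v\in P}g(v)&\le g(u)+b(u)+2d_T(u)+|W|\\
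&=8+d_T(u)-b(u)+|W|\le15+|W|.
\end{align*}
Thus $|W|\ge t+1$. The sets $T$, $W$ and $\{u\}$ are disjoint, so $n\ge2t+2\ge18$.

On the other hand, every vertex of $W$ has a neighbor in $T$, and $|W|>|T|$. So some vertex of $T$ has two neighbors in $W$, and Observation~\ref{small}(iii) gives $n\le17$. This contradiction proves the theorem.
\end{proof}

\section{Final remarks}\label{remarks}

Adding an edge cannot decrease $a(G)$, so Theorem~\ref{main} also covers graphs with fewer than $2n-4$ edges. The number $2n-4$ cannot be replaced by $2n-3$ for all $n$, since $K_{3,3}$ has $6$ vertices, $9$ edges and algebraic connectivity $3$.

Chi, Wang and Zheng \cite{CWZ} deduce the theorem from a combinatorial statement: every $3$-connected graph with $n$ vertices and $2n-4$ edges contains disjoint non-empty sets $X$ and $Y$, with no edge between them, such that $|\partial X|\le2|X|$ and $|\partial Y|\le2|Y|$. Our argument neither needs nor reproves this statement, because the vector in Observation~\ref{small}(iii) takes two different non-zero values.

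\end{document}
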